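\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\K}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Induced Lie bialgebras and their identities]{Lie bialgebras induced from antisymmetric infinitesimal bialgebras: special identities and the absence of a finite basis}
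\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Poincar\'e--Birkhoff--Witt theorem, the Lie algebras induced from associative algebras satisfy no identities beyond the Lie axioms. This paper shows that the corresponding statement for bialgebras is false, and that no finite list of new axioms repairs it. We first find an explicit identity which holds in every Lie bialgebra induced from an antisymmetric infinitesimal (ASI) bialgebra, but not in every Lie bialgebra. From a power series form of this identity we deduce that no non-triangular Lie bialgebra structure on a finite-dimensional simple Lie algebra is a subquotient of an induced one. Next we prove that there are no such special identities of genus zero or one. In large genus, by contrast, the special identities fill almost the whole space of unary operations. Consequently, the ideal of special identities is not finitely generated. The same holds for the matrix Lie bialgebras induced from commutative and cocommutative infinitesimal bialgebras, and in the presence of averaging, Rota--Baxter or differential operators.
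\end{abstract}

\subjclass[2020]{17B62, 16T10, 17B01, 18M85}
\keywords{Lie bialgebra, infinitesimal bialgebra, special identity, finite basis problem, properad}

\maketitle
\tableofcontents

\section{Introduction}

We study the passage from associative algebras to Lie algebras at the level of bialgebras, and show that the induced structure satisfies new identities which do not follow from finitely many of them.

\subsection{Induced algebras and induced bialgebras}

Many types of algebras are induced from others. The commutator makes an associative algebra into a Lie algebra, and an averaging operator makes a commutative associative algebra into a perm algebra \cite{AgP}. In these examples the axioms of the induced structure account for all the identities that the construction produces. For the commutator, this follows from the Poincar\'e--Birkhoff--Witt (PBW) theorem.

Bai, Guo, Liu and Zhao \cite{BGLZ} lifted the second construction to bialgebras. They showed that an averaging commutative and cocommutative infinitesimal bialgebra induces a special apre-perm bialgebra, a new structure given by finitely many axioms. They also observed that the rules which govern induced algebras do not carry over to bialgebras, and that the general process is poorly understood. This raises a basic question: can the bialgebras produced by an induction always be described by finitely many axioms? We answer it negatively for the most classical induction.

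\subsection{Special Lie bialgebras}

\subsubsection{The problem}
The associative counterparts of Lie bialgebras are the antisymmetric infinitesimal (ASI) bialgebras \cite{Bai}, also known as associative D-bialgebras \cite{Zh} and balanced infinitesimal bialgebras \cite{AgL}. The commutator and the cocommutator make an ASI bialgebra $A$ into a Lie bialgebra $A^-$ \cite{AgL}.

Borrowing the language of Jordan algebras \cite{Gl}, we call a Lie bialgebra {\bf special} if it is a subquotient of some $A^-$, and {\bf exceptional} otherwise. No restriction is placed on the dimension of $A$. A {\bf special identity} is a linear combination of connected composites of brackets and cobrackets that vanishes on every $A^-$. The {\bf genus} of a composite is the number of independent cycles in its graph. A PBW theorem for bialgebras would say that every special identity follows from the Lie bialgebra axioms.

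\subsubsection{Earlier work}
Michaelis \cite{Mi} showed that a Lie coalgebra which comes from a coassociative one is locally finite. This obstruction is vacuous in finite dimensions, and it is not an identity. Polishchuk \cite{Po} and Schedler \cite{Sch} studied which classical $r$-matrices of type $A$ lift to solutions of the associative Yang--Baxter equation, and Abedin \cite{Ab} classified non-triangular associative D-bialgebra structures on matrix power series. In those works the associative algebra is prescribed, whereas here it is arbitrary. The properad of ASI bialgebras has been studied from the homotopical side in \cite{Qu,Me}, and the morphism to it from the properad of Lie bialgebras appears in \cite{Qu}. We know of no earlier result on the kernel of this morphism.

\subsection{Special identities}

\subsubsection{An explicit identity}
Let $(\g,\beta,\delta)$ be a Lie bialgebra with bracket $\beta$ and cobracket $\delta$. Set
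\begin{equation}\label{eq:DT}
D=\tfrac12\beta\delta,\qquad T_k=\tfrac12\beta(D^k\otimes D^k)\delta .
\end{equation}

\begin{thm}\label{thm:A}
Every special Lie bialgebra satisfies the identity of genus six
\begin{equation}\label{eq:six}
D^6-10D^3T_1+30T_1^2-5DT_2=0,
\end{equation}
which fails in a Lie bialgebra of dimension two. On a finite-dimensional special Lie bialgebra, $D$ is nilpotent. In particular, every non-triangular Lie bialgebra structure on a finite-dimensional simple Lie algebra is exceptional.
\end{thm}

Thus even the standard Lie bialgebra $\mathfrak{sl}_2$ has no associative envelope.

\subsubsection{The structure of the ideal of special identities}
Part of the PBW theorem survives.

\begin{thm}\label{thm:B}
Every special identity of genus zero or one, with any numbers of inputs and outputs, follows from the Lie bialgebra axioms.
\end{thm}

In large genus the situation is the opposite. Let $\cL$ be the properad of Lie bialgebras, and let $\cL_n$ be its space of operations of genus $n-1$ with one input and one output.

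\begin{thm}\label{thm:C}
\begin{enumerate}
\item There is a constant $c>0$ such that, for all large $n$, the special identities in $\cL_n$ form a subspace of dimension at least $(1-e^{-cn})\dim\cL_n$.
\item The special identities have no finite basis, that is, the ideal that they form in $\cL$ is not finitely generated.
\end{enumerate}
\end{thm}

The three results rest on different arguments. Theorem~\ref{thm:A} comes from a resolvent-type equation that holds in every infinitesimal bialgebra. Theorem~\ref{thm:B} is proved by evaluation on $\gl_N[u]$, using the $\gl_N$ weight system familiar from Vassiliev invariants \cite{BN}. For Theorem~\ref{thm:C} we show that the antisymmetry axiom, which is a four-term relation, reduces the number of associative operations by an exponential factor. A saving of this kind for chord diagrams is due to Stoimenow \cite{St}. We then show that the consequences of one identity of genus at least two have density zero. By Theorem~\ref{thm:B}, this applies to every special identity.

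\subsection{Organization of the paper}

In Section~\ref{sec:2} we derive the identity \eqref{eq:six} and obtain exceptional Lie bialgebras. In Section~\ref{sec:3} we recall the normal form of the operations of Lie bialgebras and prove the PBW theorem in genus at most one. In Section~\ref{sec:4} we carry out the two counts, prove Theorem~\ref{thm:C}, and extend it to other classes of induced bialgebras.

\smallskip
\noindent{\bf Notations.}
The ground field $\K$ is algebraically closed of characteristic zero. Vector spaces may be infinite-dimensional, and units and counits are not assumed. The flip of a tensor square is $\tau$. For a coassociative $\Delta$ we write $\Delta(x)=x'\otimes x''$, and we write $x_1\otimes\cdots\otimes x_n$ for the iterated coproduct, with summation understood. For a finite set $E$, we denote by $\Lie(E)$ and $\Ass(E)$ the multilinear parts of the free Lie algebra and the free unital associative algebra on $E$.

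\section{A special identity and exceptional Lie bialgebras}\label{sec:2}

After recalling how ASI bialgebras induce Lie bialgebras, we prove a power series identity whose first nontrivial coefficient is \eqref{eq:six}. It implies that many familiar Lie bialgebras are exceptional.

\subsection{ASI bialgebras and their induced Lie bialgebras}

\begin{defi}[\cite{JR,AgL,Bai}]
An {\bf infinitesimal bialgebra} is a vector space $A$ with an associative product $\mu$ and a coassociative coproduct $\Delta$ such that
\begin{equation}\label{eq:der}
\Delta(xy)=x'\otimes x''y+xy'\otimes y'',\qquad\forall x,y\in A.
\end{equation}
It is an {\bf ASI bialgebra} if moreover
\begin{equation}\label{eq:bal}
xy''\otimes y'+x'\otimes yx''=y''\otimes y'x+x'y\otimes x'',\qquad\forall x,y\in A.
\end{equation}
\end{defi}

This is the convention of \cite{AgL}. That of \cite{Bai} is obtained by replacing $\Delta$ with $\tau\Delta$.

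\begin{pro}[\cite{AgL}]
If $A$ is an ASI bialgebra, then $A^-=(A,\ \mu-\mu\tau,\ \Delta-\tau\Delta)$ is a Lie bialgebra.
\end{pro}

\begin{defi}
A Lie bialgebra is {\bf special} if it is a quotient of a Lie subbialgebra of $A^-$ for some ASI bialgebra $A$. Otherwise it is {\bf exceptional}.
\end{defi}

Identities pass to subbialgebras and quotients. Hence special Lie bialgebras satisfy all special identities.

\begin{ex}\label{ex:yang}
A commutative and cocommutative infinitesimal bialgebra is ASI, since the two sides of \eqref{eq:bal} are then $\Delta(xy)$ and $\Delta(yx)$. An example is $\K[u]$ with $\Delta(f)=-f[u_1,u_2]$, where
\[f[u_1,u_2]=\frac{f(u_1)-f(u_2)}{u_1-u_2}.\]

Let $\Omega=\sum e_{ij}\otimes e_{ji}\in\Mat_N\otimes\Mat_N$. The coproduct $a\mapsto(a\otimes1)\Omega$ on $\Mat_N$ is coassociative. For any ASI bialgebra $A$, the tensor product algebra and coalgebra $\Mat_N\otimes A$ is again ASI. Indeed, for matrices $a$ and $b$, the matrix factor of each term of \eqref{eq:der} is $(ab\otimes1)\Omega$, and that of each term of \eqref{eq:bal} is $(a\otimes b)\Omega$.

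Taking $A=\K[u]$ gives the special Lie bialgebra $\gl_N[u]$, the classical limit of the Yangian. Its cobracket is
\begin{equation}\label{eq:yang}
\delta(af)=\delta_0(a)\,f[u_1,u_2],
\end{equation}
where $\delta_0(a)=(1\otimes a-a\otimes1)\Omega$ is the transpose of the bracket with respect to the form $(a,b)=\tr(ab)$.
\end{ex}

\subsection{A power series identity}

In any Lie bialgebra, the operator $D$ of \eqref{eq:DT} is both a derivation and a coderivation (see for instance \cite[\S1.2]{En}). So it commutes with every unary operation built from $\beta$ and $\delta$. Define
\[
L_t=\tfrac12\beta\,(e^{tD}\otimes e^{-tD})\,\delta,\qquad Y=\tfrac13D^3-2T_1 .
\]
The formal series $L_t$ is even in $t$, because $\beta$ and $\delta$ are antisymmetric. Using $(a-b)^2=(a+b)^2-4ab$ with $a=D\otimes\id$ and $b=\id\otimes D$, we find
\begin{equation}\label{eq:exp}
L_t=D+t^2\big(\tfrac12D^3-2T_1\big)+t^4\big(\tfrac1{24}D^5-\tfrac13D^2T_1+\tfrac23T_2\big)+\cdots .
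\end{equation}

For an infinitesimal bialgebra $A$, set
\[
\partial(x)=x'x'',\quad \kappa(x)=x''x',\quad \psi_t=e^{t\partial},\quad
\sigma_t=\frac{\sinh(t\partial)}t,\quad J_t(x)=\psi_{-t}(x'')\,\psi_t(x').
\]
Part (a) of the next lemma goes back to Aguiar \cite{AgH}.

\begin{lem}\label{lem:J}
Let $A$ be an infinitesimal bialgebra.
\begin{enumerate}
\item The map $\partial$ is a derivation and a coderivation, and $\psi_t(x')\psi_{-t}(x'')=\sigma_t(x)$.
\item The map $\kappa$ vanishes on $[A,A]$. If $A$ is ASI, then $\kappa(A)$ lies in the center of $A$.
\item We have $(t-s)J_sJ_t=t\sigma_tJ_s-s\sigma_sJ_t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:der}, we have $\partial(xy)=\partial(x)y+x\partial(y)$ and $\Delta\partial(x)=x_1\otimes x_2x_3+x_1x_2\otimes x_3$. This proves the first claim. Put $m_k(x)=x_1x_2\cdots x_{k+1}$. Then $\partial m_k=(k+1)m_{k+1}$, so $m_k=\partial^k/k!$. Therefore
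\[
\psi_t(x')\psi_{-t}(x'')=\sum_{i,j\ge0}t^i(-t)^jm_{i+j+1}(x)=\sum_{k\ge0}t^{2k}m_{2k+1}(x)=\sigma_t(x).
\]

(b) The element $\kappa(xy)=x''yx'+y''xy'$ is symmetric in $x$ and $y$. If $A$ is ASI, applying $\mu$ to \eqref{eq:bal} gives $x\kappa(y)=\kappa(y)x$.

(c) By (a), $\psi_t$ preserves both $\mu$ and $\Delta$. Hence \eqref{eq:der} gives
\begin{equation}\label{eq:DJ}
\Delta J_t(x)=\psi_{-t}(x_2)\otimes\psi_{-t}(x_3)\psi_t(x_1)+\psi_{-t}(x_3)\psi_t(x_1)\otimes\psi_t(x_2),
\end{equation}
and so
\[
J_sJ_t(x)=\psi_{-s-t}(x_3)\,\psi_{t-s}(x_1)\psi_{s-t}(x_2)+\psi_{t-s}(x_2)\psi_{s-t}(x_3)\,\psi_{s+t}(x_1).
\]
Apply (a) to the pair $x_1,x_2$ in the first term and to the pair $x_2,x_3$ in the second. Since $2(t-s)\sigma_{t-s}=\psi_{t-s}-\psi_{s-t}$, we get
\[
2(t-s)J_sJ_t=(\psi_{-s}J_t-\psi_{-t}J_s)+(\psi_tJ_s-\psi_sJ_t)=2t\sigma_tJ_s-2s\sigma_sJ_t.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:series}
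Every special Lie bialgebra satisfies
\begin{equation}\label{eq:series}
(D-t^2Y)\,L_t=D\,\frac{\sinh(tD)}{t}.
\end{equation}
In particular, it satisfies \eqref{eq:six}.
\end{thm}

\begin{proof}
It suffices to treat $A^-$ for an ASI bialgebra $A$. Here $D=\partial-\kappa$. By Lemma~\ref{lem:J}(a), $\partial$ commutes with $\kappa$ and with $J_t$. So each $D^k-\partial^k$ takes values in $\kappa(A)$, which is central. We may therefore replace $e^{\pm tD}$ by $\psi_{\pm t}$ inside the bracket that defines $L_t$. Expanding the commutators gives
\begin{equation}\label{eq:LE}
L_t=\sigma_t-E_t,\qquad\text{where } E_t=\tfrac12(J_t+J_{-t}).
\end{equation}

Multiply the equation of Lemma~\ref{lem:J}(c) by $t+s$, and keep the part that is even in both $s$ and $t$. This gives
\[
(t^2-s^2)E_sE_t=t^2\sigma_tE_s-s^2\sigma_sE_t .
\]
Substituting $E=\sigma-L$ and cancelling, we obtain
\begin{equation}\label{eq:two}
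(t^2-s^2)L_sL_t=t^2\sigma_sL_t-s^2\sigma_tL_s .
\end{equation}
The coefficients of $L_t$ take values in $[A,A]$. This subspace is stable under $\partial$ and is killed by $\kappa$. Hence in \eqref{eq:two} we may replace $\partial$ by $D$ in $\sigma_s$ and $\sigma_t$. By \eqref{eq:exp}, the coefficient of $s^2$ in \eqref{eq:two} is then
\[
t^2\big(\tfrac12D^3-2T_1\big)L_t-DL_t=\tfrac16t^2D^3L_t-D\,\frac{\sinh(tD)}t,
\]
which is \eqref{eq:series}. Finally, the coefficient of $t^4$ in \eqref{eq:series} reads
\[
D\big(\tfrac1{24}D^5-\tfrac13D^2T_1+\tfrac23T_2\big)-\big(\tfrac13D^3-2T_1\big)\big(\tfrac12D^3-2T_1\big)=\tfrac1{120}D^6 .
\]
Moving all terms to the right and multiplying by $15/2$ gives \eqref{eq:six}.
\end{proof}

\subsection{Exceptional Lie bialgebras}

\begin{ex}\label{ex:two}
Let $\g$ have a basis $e_1,e_2$ with
\[
[e_1,e_2]=e_2,\qquad \delta(e_1)=0,\qquad \delta(e_2)=e_1\otimes e_2-e_2\otimes e_1 .
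\]
Then $De_1=0$, $De_2=e_2$ and $T_1=T_2=0$. The left side of \eqref{eq:six} sends $e_2$ to $e_2$, so $\g$ is exceptional. Up to rescaling the cobracket, $\g$ is a subbialgebra of every symmetrizable Kac--Moody algebra with its standard cobracket. So these are exceptional as well.
\end{ex}

\begin{thm}\label{thm:nil}
On a finite-dimensional special Lie bialgebra $\g$, the operator $D$ is nilpotent.
\end{thm}

\begin{proof}
Suppose that $D$ has an eigenvalue $d\ne0$. Since $D$ and $Y$ commute, there are $0\neq\xi\in\g^*$ and $y\in\K$ with $\xi D=d\xi$ and $\xi Y=y\xi$. Choose $x\in\g$ with $\xi(x)=1$. Then \eqref{eq:series} gives
\[
t\,(d-yt^2)\,\xi(L_tx)=\tfrac d2\,(e^{dt}-e^{-dt}).
\]
As $\g$ is finite-dimensional, $\xi(L_tx)$ is a finite sum of terms $p_\lambda(t)e^{\lambda t}$ with $p_\lambda\in\K[t]$. The series $e^{\lambda t}$, $\lambda\in\K$, are linearly independent over $\K[t]$. Hence $t(d-yt^2)p_d(t)=d/2$, which is false at $t=0$.
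\end{proof}

\begin{cor}\label{cor:BD}
Every non-triangular Lie bialgebra structure on a finite-dimensional simple Lie algebra is exceptional.
\end{cor}

\begin{proof}
We use the classification of Belavin and Drinfeld \cite{BD}. Up to an automorphism and a nonzero scalar, the cobracket is $\delta(x)=[x\otimes1+1\otimes x,r]$ with
\[
r=r_0+\sum_{\alpha>0}e_{-\alpha}\otimes e_\alpha+\sum_{\alpha\prec\gamma}e_{-\alpha}\wedge e_\gamma .
\]
Here $r_0$ lies in the tensor square of the Cartan subalgebra, $(e_\alpha,e_{-\alpha})=1$, and the last sum runs over certain pairs of distinct positive roots of equal height. For such a pair $\gamma-\alpha$ is neither zero nor a root, so $[e_{-\alpha},e_\gamma]=0$. Thus $\beta(r)=-2h_\rho$, where $h_\rho$ corresponds to the half-sum of the positive roots. It follows that $D=\ad h_\rho$, which is not nilpotent.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

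\begin{rmk}\label{rmk:weak}
Weakening the axiom \eqref{eq:bal} does not provide envelopes for these examples. Let $A$ be any infinitesimal bialgebra for which $A^-$ is a Lie bialgebra. By \eqref{eq:DJ} at $t=0$ we have $\delta\kappa=0$. By Lemma~\ref{lem:J}(c), $\kappa^2=\partial\kappa$ and $\kappa$ commutes with $J_t$. Let subscripts denote the action on a tensor factor. Since $\kappa=\partial-D$ is a coderivation of $\delta$, we have $\kappa_1\delta=-\kappa_2\delta$. Hence
\[\partial_1\kappa_1\delta=\kappa_1^2\delta=\kappa_2^2\delta=-\partial_2\kappa_1\delta,\]
that is, $\kappa_1\delta\partial=0$. So $\kappa_1\delta D=\kappa_2\delta D=0$, and \eqref{eq:LE} holds after composition with $D$. The proof of Theorem~\ref{thm:series} then gives \eqref{eq:series} multiplied by $D$. This is enough for Example~\ref{ex:two}, Theorem~\ref{thm:nil} and Corollary~\ref{cor:BD}.
\end{rmk}

\section{A PBW theorem in genus at most one}\label{sec:3}

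We first describe the operations of Lie bialgebras by labelled bipartite graphs. Then we show that the Lie bialgebras $\gl_N[u]$ detect all operations of genus at most one.

\subsection{Operations and identities}

For $p,q\ge1$, let $\cL(p,q)$ be the span of the connected composites of brackets and cobrackets with $p$ inputs and $q$ outputs, taken modulo the Lie bialgebra axioms. The composites are represented by directed graphs without directed cycles, and the spaces $\cL(p,q)$ form the properad $\cL$ \cite{Va}. The axioms are homogeneous for the genus, so $\cL(p,q)=\bigoplus_h\cL(p,q;h)$. A composite in $\cL(p,q;h)$ contains $h+q-1$ cobrackets.

Define the properad $\cA$ of ASI bialgebras in the same way, and let $\Phi:\cL\to\cA$ be the morphism underlying $A\mapsto A^-$. We write
\[\cL_n=\cL(1,1;n-1),\qquad \cA_n=\cA(1,1;n-1).\]

The ideal generated by a subset $F$ of $\cL$ is the span of all composites in which an element of $F$ occurs. Its elements are the {\bf consequences} of $F$. An ideal has a {\bf finite basis} if it is generated by a finite set. The special identities form an ideal $\cI_{\rm sp}$, which contains $\ker\Phi$.

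Let $V$ be a finite set divided into inputs and outputs. A {\bf graph on $V$} is a connected multigraph with vertex set $V$ in which every edge joins an input to an output. Let $E_v$ be the set of edges at $v$, and let $\Aut G$ be the group that permutes parallel edges. A {\bf labelling} of $G$ is a choice of $\ell_v\in\Lie(E_v)$ for each $v$. It defines an operation: at each input apply the iterated cobracket dual to $\ell_v$, send the tensor factors along the edges, and at each output apply the iterated bracket $\ell_v$.

We use the following theorem of Enriquez and Positselski; see \cite{En} and \cite[Theorem A.1]{EH}.

\begin{thm}\label{thm:nf}
Let $V$ consist of $p$ inputs and $q$ outputs. The construction above gives an isomorphism
\[
\bigoplus_G\Big(\bigotimes_{v\in V}\Lie(E_v)\Big)_{\Aut G}\cong\cL(p,q;h),
\]
where $G$ runs over the graphs on $V$ of genus $h$.
\end{thm}

\begin{cor}\label{cor:low}
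For $n\geq2$ we have $\dim\cL_n\ge(n-2)!/2$.
\end{cor}

\begin{proof}
Here $\cL_n=(\Lie(n)\otimes\Lie(n))_{S_n}$. Suppose that the irreducible $S_n$-module of dimension $d_\lambda$ occurs $m_\lambda$ times in $\Lie(n)$. These modules are self-dual, so the Cauchy--Schwarz inequality gives
\[
\dim\cL_n=\sum m_\lambda^2\ge\frac{(\sum m_\lambda d_\lambda)^2}{\sum d_\lambda^2}=\frac{((n-1)!)^2}{n!}\ge\frac{(n-2)!}2.\qedhere
\]
\end{proof}

\subsection{Evaluation on $\gl_N[u]$}

For an inductive argument we also allow words on the edges. For a finite set $S$ disjoint from $V$, put
\[
M(G,S)=\Big(\bigotimes_{v\in V}\Lie(E_v)\otimes\bigoplus_{S=\bigsqcup_eS_e}\ \bigotimes_e\Ass(S_e)\Big)_{\Aut G}.
\]
Each $\xi\in M(G,S)$ defines a multilinear form $W(\xi)$ in variables $x_v\in\gl_N$, $v\in V\sqcup S$, as follows. Let $\varepsilon_a,\varepsilon^a$ be dual bases for the trace form. On an edge carrying the word $c_1\cdots c_k$, place the tensor
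\[
\sum_a\varepsilon_a\otimes\ad x_{c_1}\cdots\ad x_{c_k}(\varepsilon^a),
\]
with the first factor at the input end and the second at the output end. Substitute these factors into the labels $\ell_v$, and take $\prod_{v\in V}(x_v,\ell_v)$. Finally, for variables $z_v$, $v\in V$, set
\[
z_G=\prod_{e}\frac1{z_{i(e)}-z_{o(e)}},
\]
where $i(e)$ and $o(e)$ are the input and output ends of $e$.

\begin{lem}\label{lem:leaf}
Let $v\in V$, and let $G'$ be a graph on $V\setminus\{v\}$. For a vertex $w$ of the kind opposite to $v$, let $G'_w$ be obtained by joining $v$ to $w$ by one edge. Then there is an isomorphism
\[\bigoplus_wM(G'_w,S)\cong M(G',S\cup\{v\})\]
which preserves $W$.
\end{lem}

\begin{proof}
Let $e_0$ be the new edge, and let $E_w$ refer to $G'$. Every element of $\Lie(E_w\cup\{e_0\})$ can be written uniquely as
\[
\sum_{e\in E_w}\ell_{w,e}(\dots,[e_0,e],\dots),\qquad \ell_{w,e}\in\Lie(E_w).
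\]
Indeed, such sums span because $\ad e_0$ is a derivation, and the dimensions agree. Each edge $e$ of $G'$ has exactly one end $w$ of the kind opposite to $v$. So the pairs $(w,e)$ correspond bijectively to the edges of $G'$.

Fix such a pair. Let $\alpha$ be the word on $e$, and let $\gamma=c_1\cdots c_k$ be the word on $e_0$. If $v$ is an input, the form $W$ is unchanged when we delete the vertex $v$, label $w$ by $\ell_{w,e}$, and replace $\alpha$ by
\[
[c_1,[\dots,[c_k,v]]]\,\alpha=\gamma v\alpha+(\text{words in which $v$ stands further left}).
\]
If $v$ is an output, the invariance of the trace form shows that we must replace $\alpha$ by
\[
\pm\,\alpha\,[c_k,[\dots,[c_1,v]]]=\pm\,\alpha v\gamma+(\text{words in which $v$ stands further right}).
\]
In both cases this is a triangular isomorphism from the span of the pairs $(\alpha,\gamma)$ to the span of the words that contain $v$. Summing over $e$ gives an isomorphism which commutes with $\Aut G'=\Aut G'_w$.
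\end{proof}

\begin{lem}\label{lem:ind}
Let $h\le1$ and $N\ge|V|+|S|$. Let $\xi_G\in M(G,S)$, where $G$ runs over the graphs on $V$ of genus $h$. If $\sum_GW(\xi_G)z_G=0$, then every $\xi_G$ is zero.
\end{lem}

\begin{proof}
We use the standard fact that the multilinear products of traces in at most $N$ matrices of size $N$ are linearly independent. The proof is by induction on $|V|$.

Suppose that $|V|\ge3$, and fix $v\in V$. Multiply the relation by $z_v$ and let $z_v\to\infty$. Only the graphs in which $v$ is a leaf contribute, and we obtain
\[
\sum_{G'}\Big(\sum_wW(\xi_{G'_w})\Big)z_{G'}=0 .
\]
By Lemma~\ref{lem:leaf} and the induction hypothesis, all $\xi_{G'_w}$ vanish. As $v$ was arbitrary, $\xi_G=0$ for every $G$ that has a leaf. Two cases remain.

First let $h=0$ and $V=\{i,o\}$, so that $G$ is a single edge and $M(G,S)=\Ass(S)$. The word $c_1\cdots c_k$ gives the form $\tr(x_o[x_{c_1},[\dots,[x_{c_k},x_i]]])$. In its expansion, $\tr(x_ox_{c_1}\cdots x_{c_k}x_i)$ is the only trace in which $x_i$ cyclically precedes $x_o$. Hence these forms are linearly independent.

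Now let $h=1$, and let only graphs without leaves occur. Each is a cycle through all of $V$, and is a double edge if $|V|=2$. All the spaces $\Lie(E_v)$ are one-dimensional. So the sum of the spaces $M(G,S)$ has a basis consisting of cycles with words on their edges. Reading around the cycle gives a cyclic word $v_1\cdots v_k$ on $V\sqcup S$, defined up to reversal, and this word determines the basis element. The corresponding form is, up to sign, the trace of $\ad x_{v_1}\cdots\ad x_{v_k}$ on $\gl_N$. This trace equals
\[
N\tr(x_{v_1}\cdots x_{v_k})+(-1)^kN\tr(x_{v_k}\cdots x_{v_1})+(\text{products of two traces}).
\]
The single-trace part is nonzero, and different basis elements involve different single traces. So these forms are linearly independent, and all $\xi_G$ vanish.
\end{proof}

\begin{thm}\label{thm:pbw}
Let $f\in\cL(p,q;h)$ with $h\le1$. If $f$ vanishes on $\gl_N[u]$ for some $N\ge p+q$, then $f=0$.
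\end{thm}

\begin{proof}
By Theorem~\ref{thm:nf}, $f$ is given by elements $\xi_G\in M(G,\emptyset)$. At each input $i$, insert the generating series $x_i/(z_i-u)=\sum_kx_iu^kz_i^{-k-1}$. The divided difference of $1/(z-u)$ is $1/((z-u_1)(z-u_2))$. So by \eqref{eq:yang}, the iterated cobracket at $i$ produces one factor $1/(z_i-u_e)$ for each $e\in E_i$. The iterated bracket at an output $o$ sets all $u_e$, $e\in E_o$, equal to one variable, which we call $z_o$. Pairing each output with $x_o$, we find that the value of $f$ is the series expansion of $\sum_GW(\xi_G)z_G$. Now apply Lemma~\ref{lem:ind}.
\end{proof}

Since $\gl_N[u]$ is special, this proves Theorem~\ref{thm:B}.

\section{The special identities have no finite basis}\label{sec:4}

We first show that $\cA_n$ is much smaller than $\cL_n$, so that $\ker\Phi$ has density one in $\cL_n$. We then show that finitely many identities of genus at least two generate an ideal of density zero.

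\subsection{Unary operations of ASI bialgebras}

\begin{pro}\label{pro:asi}
There is a constant $c_0>0$ such that $\dim\cA_n\le n!\,e^{-c_0n}$ for all large $n$.
\end{pro}

\begin{proof}
For $w\in S_n$, let $O_w(x)$ be the product of the factors $x_1,\dots,x_n$ in which $x_i$ is put in place $w(i)$. Using \eqref{eq:der} we can move all coproducts before all products. So the operations $O_w$ span $\cA_n$. We regard $w$ as a set of $n$ strands, the $i$-th of which has source position $i$ and target position $w(i)$.

\smallskip\noindent\emph{Step 1: a partition of $S_n$.}
Let $m=\lfloor n/2\rfloor$. Call a strand \emph{free} if both of its positions exceed $m$. A \emph{source run} is a maximal set of free strands with consecutive source positions, and a \emph{target run} is defined likewise. A \emph{site} is a set of three free strands which is a union of two source runs and also a union of two target runs, where these two partitions of the set are different. Distinct sites are disjoint. Let $k(w)$ be the number of sites.

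The non-free strands cut the source order and the target order into gaps, and a site fills two source gaps and two target gaps. There are exactly $16$ ways to fill these four gaps with a site. Namely, we choose which source gap receives two strands, which target gap receives two strands, and the place of the common strand within each of these two pairs.

Refilling a site does not change the strands in the first $m$ source positions or those in the first $m$ target positions. Hence it preserves the non-free strands, the gaps and all other sites. Consequently $S_n$ is partitioned into classes, where a class consists of the $16^{k(w)}$ permutations obtained from one $w$ by refilling its sites independently.

\smallskip\noindent\emph{Step 2: the span of a class.}
Fix the fillings of all sites but one. Replace the contents of the two source gaps of this site by single tensor factors $x$ and $y$ of an iterated coproduct. Regard its two target gaps as the two tensor factors in \eqref{eq:bal}. The four terms of \eqref{eq:bal} are then four different fillings of the site. So the $16$ fillings satisfy a nontrivial linear relation, whose coefficients do not depend on the other sites.

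The span of the $O_w$ over a class with $k$ sites is therefore a quotient of $(\K^{15})^{\otimes k}$. Summing over the classes gives
\begin{equation}\label{eq:sum}
\dim\cA_n\le\sum_{w\in S_n}(15/16)^{k(w)} .
\end{equation}

\smallskip\noindent\emph{Step 3: most permutations have many sites.}
Let $w$ be uniformly distributed in $S_n$. Choose $i,i',j,j'$ strictly between $m+1$ and $n-2$, with $|i-i'|\ge5$ and $|j-j'|\ge5$, and prescribe the strands
\[i\mapsto j',\qquad i+1\mapsto j+1,\qquad i'\mapsto j .\]
Also prescribe distinct targets, each at most $m$, for the sources $i-1,\ i+2,\ i'-1,\ i'+1$. Likewise prescribe distinct sources, each at most $m$, for the targets $j-1,\ j+2,\ j'-1,\ j'+1$. If $w$ contains these $11$ strands, then the first three form a site.

There are $(1+o(1))(n/2)^{12}$ prescriptions, and each holds with probability $(1+o(1))n^{-11}$. For a given $w$, different prescriptions that hold give different sites. Hence $\mathbb E\,k\ge2^{-13}n$ for large $n$.

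Now exchange the targets of two strands. A site survives unless it contains one of these strands, or one of its runs is adjacent to one of the four positions involved. So $k$ changes by at most $2+8=10$. The Azuma--Hoeffding inequality for random permutations (see \cite{Ma}) states that a function on $S_n$ which changes by at most $C$ under transpositions falls below its mean by $\lambda$ or more with probability at most $e^{-\lambda^2/(2C^2n)}$. Thus $k(w)\ge2^{-14}n$ outside an exponentially small proportion of $S_n$. The proposition follows from \eqref{eq:sum}.
\end{proof}

\begin{cor}\label{cor:dense}
There is a constant $c>0$ such that $\dim(\ker\Phi\cap\cL_n)\ge(1-e^{-cn})\dim\cL_n$ for all large $n$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:low} and Proposition~\ref{pro:asi}, we have $\dim\cA_n/\dim\cL_n\le2n^2e^{-c_0n}$ for large $n$.
\end{proof}

\subsection{The consequences of one identity}

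\begin{pro}\label{pro:ideal}
Let $f\in\cL(p,q;h)$, and let $\langle f\rangle$ be the ideal that it generates. Put $H_n=1+\frac12+\cdots+\frac1n$. Then for $n>h$,
\[
\dim(\langle f\rangle\cap\cL_n)\le8\sqrt n\,H_n^{\,p+q}\,(n-1-h)!\,.
\]
In particular, if $h\ge2$, then $\dim(\langle f\rangle\cap\cL_n)/\dim\cL_n\to0$.
\end{pro}

\begin{proof}
A unary composite containing $f$ can be written as $g_2\circ(f\otimes\id^{\otimes k})\circ g_1$, where $g_1$ has one input and $g_2$ has one output. Write $g_1$ in the form of Theorem~\ref{thm:nf}, and move the brackets on the strands that bypass $f$ into $g_2$. Then write the new $g_2$ in that form, and move the cobrackets on the strands that bypass $f$ back into $g_1$. This shows that $\langle f\rangle\cap\cL_n$ is spanned by the operations
\begin{equation}\label{eq:ctx}
\ell\circ\Big(\big((c_1\otimes\cdots\otimes c_q)\circ f\circ(\ell_1\otimes\cdots\otimes\ell_p)\big)\otimes\id^{\otimes r}\Big)\circ c .
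\end{equation}
Here $\ell_i$ is an iterated bracket with $a_i\ge1$ inputs, and $c_j$ is an iterated cobracket with $b_j\ge1$ outputs. With $a=\sum a_i$ and $b=\sum b_j$, the iterated cobracket $c$ has $a+r$ outputs and the iterated bracket $\ell$ has $b+r$ inputs. Counting cobrackets gives
\begin{equation}\label{eq:count}
a+b+r-2=n-1-h .
\end{equation}

Fix the numbers $a_i$, $b_j$ and $r$. The span of the operations \eqref{eq:ctx} is a quotient of the coinvariants of $U_1\otimes U_2$ under $S_r\times\prod S_{a_i}\times\prod S_{b_j}$, where
\[
U_1=\Lie(a+r)\otimes\bigotimes_i\Lie(a_i),\qquad U_2=\Lie(b+r)\otimes\bigotimes_j\Lie(b_j).
\]
Recall that $\Lie(E)$ has dimension $(|E|-1)!$ and is a free module over every group of permutations that fixes a point of $E$. Hence $U_1$ is free over
\[\Gamma_1=S_r\times S_{a_1-1}\times\prod_{i\ge2}S_{a_i}.\]
Likewise $U_2$ is free over $\Gamma_2$, where $\Gamma_2=\prod_jS_{b_j}$ if $r\ge1$, and $\Gamma_2=S_{b_1-1}\times\prod_{j\ge2}S_{b_j}$ if $r=0$.

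The group $\Gamma_2$ acts trivially on $U_1$. So the character of $U_1\otimes U_2$ vanishes on all non-identity elements of $\Gamma_1\times\Gamma_2$, and the coinvariants have dimension at most $\dim(U_1\otimes U_2)/|\Gamma_1\times\Gamma_2|$. By \eqref{eq:count}, this number is
\begin{equation}\label{eq:term}
(n-1-h)!\;R\;\frac{\omega}{\prod_ia_i\prod_jb_j},\qquad R=\frac{(a+r-1)!\,(b+r-1)!}{r!\,(a+b+r-2)!},
\end{equation}
where $\omega=a_1$ if $r\ge1$, and $\omega=a_1b_1$ if $r=0$. By symmetry, for $r\ge1$ the bound also holds with $\omega=b_1$. Moreover,
\[
R=\prod_{i=1}^{a-1}\Big(1-\frac{b-1}{r+b-1+i}\Big)\le e^{-(a-1)(b-1)/n}.
\]

It remains to sum \eqref{eq:term} over all choices. Consider first those with $a\le b$, for which $R\le e^{-(a-1)^2/n}$. If $r\ge1$, take $\omega=a_1$ and note that the choice is determined by $a,a_2,\dots,a_p,b_1,\dots,b_q$. If $r=0$, it is determined by $a,a_2,\dots,a_p,b_2,\dots,b_q$, because of \eqref{eq:count}. Each listed $a_i$ or $b_j$ is at most $n$ and occurs in the denominator of \eqref{eq:term}, so summing over it contributes at most $H_n$. Summing over $a$ contributes at most
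\[\sum_{a\ge1}e^{-(a-1)^2/n}\le2\sqrt n .\]
So the choices with $a\le b$ contribute at most $4\sqrt n\,H_n^{\,p+q}(n-1-h)!$. The choices with $b\le a$ are symmetric. This proves the inequality.

If $h\ge2$, Corollary~\ref{cor:low} bounds the ratio by $16\sqrt n\,H_n^{\,p+q}/(n-2)$, which tends to zero.
\end{proof}

\subsection{Induced bialgebras without a finite basis of identities}

\begin{thm}\label{thm:nfb}
Let $\cI$ be an ideal of $\cL$ which contains $\ker\Phi$ and whose elements vanish on $\gl_N[u]$ for infinitely many $N$. Then $\cI$ has no finite basis.
\end{thm}

\begin{proof}
Suppose that $\cI$ has a finite basis, and let $f_1,\dots,f_k$ be the nonzero genus-homogeneous components of its elements. An operation of genus $h$ with $q$ outputs lowers the total degree on $\gl_N[u]$ by $h+q-1$. So each $f_i$ vanishes on $\gl_N[u]$ for infinitely many $N$. By Theorem~\ref{thm:pbw}, each $f_i$ has genus at least two.

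The ideals $\langle f_i\rangle$ are graded by genus, and their sum contains $\cI$. Therefore
\[
\dim(\ker\Phi\cap\cL_n)\le\sum_{i=1}^k\dim(\langle f_i\rangle\cap\cL_n)=o(\dim\cL_n)
\]
by Proposition~\ref{pro:ideal}. This contradicts Corollary~\ref{cor:dense}.
\end{proof}

Corollary~\ref{cor:dense}, together with Theorem~\ref{thm:nfb} for $\cI=\cI_{\rm sp}$, proves Theorem~\ref{thm:C}. By Example~\ref{ex:yang}, Theorem~\ref{thm:nfb} also gives the following.

\begin{cor}
None of the following ideals of $\cL$ has a finite basis:
\begin{enumerate}
\item the kernel of $\Phi$;
\item the identities of the Lie bialgebras $(\Mat_N\otimes A)^-$, where $N\ge1$ and $A$ runs over the commutative and cocommutative infinitesimal bialgebras;
\item the identities common to all the Lie bialgebras $\gl_N[u]$.
\end{enumerate}
In particular, the properad $\Phi(\cL)$ generated by the induced bracket and cobracket is not finitely presented.
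\end{cor}

The conclusion extends to operated bialgebras.

\begin{cor}
Let $\widetilde\cL$ and $\widetilde\cA$ be obtained from $\cL$ and $\cA$ by adjoining the same unary operators, subject to relations that hold when these operators are zero. Let $\widetilde\Phi:\widetilde\cL\to\widetilde\cA$ be a morphism which extends $\Phi$ and fixes the operators. Then $\ker\widetilde\Phi$ has no finite basis. This applies to averaging, Rota--Baxter and differential operators.
\end{cor}

\begin{proof}
Setting the operators equal to zero gives retractions $\widetilde\cL\to\cL$ and $\widetilde\cA\to\cA$, which are compatible with $\widetilde\Phi$ and $\Phi$. So the first retraction maps $\ker\widetilde\Phi$ onto $\ker\Phi$. It would take a finite basis of the former to a finite basis of the latter.
\end{proof}

\begin{rmk}
We note the limits of these results. First, a finite basis is meant throughout in the sense of formal consequence, that is, generation of an ideal of the properad. We do not decide whether finitely many special identities can have the same models on vector spaces as all of them. Second, Theorem~\ref{thm:pbw} uses the infinite-dimensional ASI bialgebras $\Mat_N[u]$, so Theorem~\ref{thm:nfb} does not treat the identities of the finite-dimensional ASI bialgebras alone. Third, the least genus of a nonzero special identity lies between two and six, and we do not know its value.
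\end{rmk}

The results fit into the following chain, in which $\cL^{\ge2}$ is the span of the operations of genus at least two:
\[
0\ \overset{\text{Cor.~\ref{cor:dense}}}{\subsetneq}\ \ker\Phi\ \subseteq\ \cI_{\rm sp}\ \overset{\text{Ex.~\ref{ex:yang}}}{\subseteq}\ \{\text{identities of all }\gl_N[u]\}\ \overset{\text{Thm.~\ref{thm:pbw}}}{\subseteq}\ \cL^{\ge2}.
\]
Each of the three middle ideals contains the identity \eqref{eq:six}, has density one in $\cL_n$, and has no finite basis.

\end{document}
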